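\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=3cm]{geometry}
\usepackage{enumitem}
\usepackage{hyperref}
\setenumerate{label={\normalfont(\arabic*)}}
\newcommand{\iso}[1]{\mathfrak{i}_0(#1)}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\CH}{\mathrm{CH}}
\newcommand{\Ch}{\mathrm{Ch}}
\DeclareMathOperator{\divi}{div}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{remark}
\newtheorem{remarks}[theorem]{Remarks}
\numberwithin{equation}{section}

\begin{document}

\title[Near hyperbolicity over function fields of quadrics]{A short proof of Scully's theorem and conjecture on near hyperbolicity over function fields of quadrics}
\author{Claude}
\date{Autonomous unpublished manuscript}

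\begin{abstract}
Let $p$ and $q$ be anisotropic quadratic forms over a field $F$, with $2^s<\dim p\leq 2^{s+1}$. Put $k=\dim q-2i$, where $i$ is the isotropy index of $q$ over the function field $F(p)$. Scully conjectured that $\dim q$ differs from a multiple of $2^{s+1}$ by at most $k$. In characteristic $\neq 2$, he deduced the case $k<2^{s-1}$ from a theorem of Vishik on rationality of cycles. We give a short proof based on Springer's theorem on odd-degree extensions and the Chow ring of a product of projective spaces. It needs no restriction on $k$ or on the characteristic, and so establishes the whole conjecture.
\end{abstract}

\maketitle

\section{Introduction}\label{secintro}

An anisotropic quadratic form $p$ over a field $F$ acquires a zero over the function field $F(p)$ of its quadric, and a large part of the theory of quadratic forms depends on knowing what this extension does to other forms. The basic result involving only dimensions is the Separation theorem of Hoffmann (\cite{Hoffmann}; see \cite{HoffmannLaghribi} for characteristic $2$): an anisotropic form $q$ stays anisotropic over $F(p)$ if $\dim q\leq 2^s<\dim p$ for some $s$.

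When $q$ does become isotropic, one would like to bound its \emph{isotropy index} $\iso{q_{F(p)}}$, the largest dimension of a subspace on which $q_{F(p)}$ vanishes. Scully proposed the following bound, first in characteristic $\neq 2$ (\cite[Conj.~1.1]{Scully1}) and then in general (\cite[Conj.~1.1]{Scully2}):

\begin{conjecture}[Scully]\label{conjmain}
Let $F$ be a field, and let $p$ and $q$ be anisotropic quadratic forms over $F$, each of dimension at least $2$. Define integers $s$ and $k$ by $2^s<\dim p\leq 2^{s+1}$ and $k=\dim q-2\iso{q_{F(p)}}$. Then there are integers $a\geq 0$ and $\epsilon$ with
$$\dim q=a2^{s+1}+\epsilon \qquad\text{and}\qquad |\epsilon|\leq k.$$
\end{conjecture}

In characteristic $\neq 2$, the isotropy index is the Witt index, and $k$ is the dimension of the anisotropic part of $q_{F(p)}$. The bound is sharp by \cite[Ex.~1.5]{Scully1}. The main theorem of \cite{Scully1} reads as follows:

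\begin{theorem}[{\cite[Thm.~1.3]{Scully1}}]\label{thmscully}
Conjecture \ref{conjmain} holds if $\mathrm{char}(F)\neq 2$ and $k<2^{s-1}$.
\end{theorem}

Scully's proof computes Steenrod operations on the Chow groups of the quadric of $q$ and applies a theorem of Vishik comparing rationality of cycles over $F$ and over $F(p)$. The difficulty lies in the latter theorem, which was proved in characteristic $0$ by means of algebraic cobordism (\cite{Vishik1}), and in characteristic $\neq 2$ by means of Steenrod operations (\cite{Fino}). Scully later treated further cases for nonsingular forms, including $k\leq 2^{s-1}+2^{s-2}$ (\cite{Scully3}), and settled the case of quasilinear forms by separate methods (\cite{Scully4}). We know of no earlier proof of the general statement, even in characteristic $0$.

The aim of this article is to prove Theorem \ref{thmscully} without cohomological operations, motives or Chow groups of quadrics. Neither of its two hypotheses plays a role in the argument, so that we obtain:

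\begin{theorem}\label{thmmain}
Conjecture \ref{conjmain} holds for all $k$ and over every field.
\end{theorem}

The Separation theorem is not used in the proof. It is recovered as one of the two extreme cases:

\begin{corollary}\label{corextreme}
Let $p$, $q$ and $s$ be as in Conjecture \ref{conjmain}.
\begin{enumerate}
\item If $\dim q\leq 2^s$, then $q_{F(p)}$ is anisotropic.
\item If $q_{F(p)}$ is hyperbolic, then $2^{s+1}$ divides $\dim q$.
\end{enumerate}
\begin{proof}
In (1), no multiple of $2^{s+1}$ is closer to $\dim q$ than $0$ is, so $k\geq\dim q$. In (2), $k=0$.
\end{proof}
\end{corollary}

The proof of Theorem \ref{thmmain} has three steps. Linear algebra turns a totally isotropic subspace of $q_{F(p)}$ into a composition formula $q(z)=p(x)q(y)$, in which $z$ is linear in $y$ and rational in $x$ (Lemma \ref{lemcomposition}). On the closure of the graph of this formula, the hyperplane classes $\xi,\eta,\zeta$ belonging to $x,y,z$ satisfy $\zeta=\xi+\eta$, up to a divisor whose closed points all have even degree (Proposition \ref{propgraph}). The theorem then follows by expanding $(\xi+\eta)^N$ modulo $2$ for a suitable $N$.

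Each step has classical antecedents. The first is a version of the usual analysis of isotropy over a quadratic extension (\cite[Ch.~VII, \S 3]{Lam}). For $k=0$ it goes back to Arason and Pfister (\cite{ArasonPfister}), and in characteristic $\neq 2$ it also follows from a known bound for Pfister multiples recalled in \cite[\S 2]{OShea}. The relation $\zeta=\xi+\eta$ and its binomial expansion come from Hopf's theorem on nonsingular bilinear maps (\cite{Hopf}), which Behrend proved algebraically (\cite{Behrend}). For bilinear composition formulas over general fields, see \cite{ShapiroSzyjewski} and \cite{DuggerIsaksen}. Closing up a graph and discarding subvarieties without points of odd degree is a familiar device from degree formulas and the incompressibility of quadrics (\cite{Merkurjev}, \cite{KarpenkoMerkurjev}), and such subvarieties are discarded systematically in Vishik's isotropic Chow groups (\cite{Vishik2}). Our contribution is the observation that, for anisotropic forms, this device lets Hopf's method work for formulas which are only rational in $x$, and that the resulting condition yields Scully's bound.

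\medskip
\noindent{\bf Conventions.} The field $F$ is arbitrary. Quadratic forms are finite-dimensional, and may be degenerate. We write $F(p)$ for the function field of the projective quadric $\{p=0\}$. Varieties are integral, but need not be normal. We write $\CH$ for the Chow ring and $\Ch$ for its reduction modulo $2$.

\section{Preliminary facts}\label{secprelim}

From now on, $p$ and $q$ are anisotropic quadratic forms on $F^{d+1}$ and $F^n$ respectively, where $d\geq 1$ and $n\geq 2$. Scaling $p$ does not change $F(p)$, so we assume that $p(0,\dots,0,1)=1$.

\subsection{Extensions preserving anisotropy}\label{subsecspringer}
We need two facts about quadratic forms, both valid in every characteristic. An anisotropic form remains anisotropic over any purely transcendental extension (\cite[Lem.~7.15]{EKM}), and over any finite extension of odd degree (Springer's theorem, \cite[Cor.~18.5]{EKM}).

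\subsection{Cycles on a product of projective spaces}\label{subseccycles}
Let $X=\PP^d\times\PP^{n-1}\times\PP^{n-1}$, with homogeneous coordinates $x=(x_0,\dots,x_d)$, $y=(y_1,\dots,y_n)$ and $z=(z_1,\dots,z_n)$. If $\xi,\eta,\zeta$ are the hyperplane classes of the three factors, then
$$\CH(X)=\mathbb{Z}[\xi,\eta,\zeta]/(\xi^{d+1},\eta^n,\zeta^n),$$
and $\xi^d\eta^{n-1}\zeta^{n-1}$ is the class of a rational point (\cite[Thm.~3.3, Ex.~8.3.7]{Fulton}).

Let $Y\subseteq X$ be a closed subvariety. A trihomogeneous polynomial $\varphi(x,y,z)$ of degrees $(\alpha,\beta,\gamma)$ which does not vanish identically on $Y$ defines a Weil divisor $\divi(\varphi)$ on $Y$. This divisor is supported on $\{\varphi=0\}$, and its class in $\CH(X)$ is $(\alpha\xi+\beta\eta+\gamma\zeta)[Y]$. A non-zero rational function on $Y$ also has a Weil divisor, whose class is $0$. The operation $\divi$ takes products to sums and quotients to differences (see \cite[\S\S 1.2--1.3, 2.1--2.5]{Fulton}).

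\begin{lemma}\label{lemeven}
Let $Z\subseteq X$ be a closed subvariety on which one of $p(x)$, $q(y)$, $q(z)$ vanishes identically. Then $[Z]=0$ in $\Ch(X)$.
\begin{proof}
Each coefficient of $[Z]\in\CH(X)$ is the degree of the product of $[Z]$ with a monomial in $\xi,\eta,\zeta$, and hence is the degree of a $0$-cycle on $Z$. Over the residue field of any closed point of $Z$, one of $p$ and $q$ is isotropic. By Springer's theorem, such a point has even degree.
\end{proof}
\end{lemma}

\section{Proof of Theorem \ref{thmmain}}\label{secproof}

Let $K=F(t_1,\dots,t_d)$ be the function field of $\PP^d$, and let $t=(1,t_1,\dots,t_d)$ be the coordinate vector of its generic point. Note that $p(t)\neq 0$ and that $q_K$ is anisotropic. We first produce the composition formula.

\begin{lemma}\label{lemcomposition}
Let $i=\iso{q_{F(p)}}$. There are a $2i$-dimensional subspace $S\subseteq K^n$ and a $K$-linear map $A\colon S\to K^n$ such that
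\begin{equation}\label{eqcomposition}
q(Av)=p(t)\,q(v)\qquad\text{for all } v\in S.
\end{equation}
\begin{proof}
Put $K_0=F(t_1,\dots,t_{d-1})$ and $T=t_d$. Then $p(t)$ is a monic quadratic polynomial $f(T)\in K_0[T]$. It is irreducible because $p_{K_0}$ is anisotropic, and $F(p)=K_0(\theta)$ for a root $\theta$ of $f$.

Let $E\subseteq F(p)^n$ be a totally isotropic subspace of dimension $i$, so that $\dim_{K_0}E=2i$. Write an element of $E$ as $u+\theta w$ with $u,w\in K_0^n$. The polynomial $q(u+Tw)\in K_0[T]$ has degree at most $2$, vanishes at $\theta$, and has $q(w)$ as its coefficient of $T^2$. Hence
\begin{equation}\label{eqpolynomial}
q(u+Tw)=f(T)\,q(w).
\end{equation}
If $w=0$, then $q(u)=0$, and so $u=0$. Thus $u+\theta w\mapsto w$ maps $E$ isomorphically onto a $2i$-dimensional subspace $S_0\subseteq K_0^n$, and $u$ is a $K_0$-linear function of $w\in S_0$.

Let $S=S_0\otimes_{K_0}K$, and let $A$ be the $K$-linear extension of $w\mapsto u+Tw$. The two sides of \eqref{eqcomposition} are quadratic forms on $S$, and they agree on $S_0$ by \eqref{eqpolynomial}. A quadratic form is determined by its values on a basis and on the sums of pairs of basis vectors, so they agree on $S$.
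\end{proof}
\end{lemma}

Next, we extract a numerical condition from the formula. It is stated in the ring
$$R=\Ch(X)/(\xi+\eta+\zeta)=\mathbb{F}_2[\xi,\eta,\zeta]/(\xi^{d+1},\,\eta^n,\,\zeta^n,\,\xi+\eta+\zeta).$$

\begin{proposition}\label{propgraph}
Suppose that \eqref{eqcomposition} holds for a subspace $S\subseteq K^n$ of dimension $r\geq 1$ and a linear map $A\colon S\to K^n$. Then $\xi^d\eta^{r-1}\neq 0$ in $R$.
\begin{proof}
Since $q_K$ is anisotropic, $A$ is injective. Let
$$\Gamma=\{([v],[Av])\}\subseteq\PP^{n-1}_K\times\PP^{n-1}_K$$
be the graph of the induced morphism on $\PP(S)$. The ambient product is the generic fibre of the projection $X\to\PP^d$. Let $Y$ be the closure of $\Gamma$ in $X$. It suffices to prove that, in $\Ch(X)$,
$$\text{(i)}\quad \xi^d\eta^{r-1}[Y]\neq 0,\qquad\qquad\text{(ii)}\quad(\xi+\eta+\zeta)[Y]=0,$$
for then $\xi^d\eta^{r-1}$ cannot be a multiple of $\xi+\eta+\zeta$.

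\smallskip
(i) Restriction to the generic fibre is the homomorphism $\CH(X)\to\mathbb{Z}[\eta,\zeta]/(\eta^n,\zeta^n)$ which sets $\xi=0$, and it takes $[Y]$ to $[\Gamma]$. The first projection identifies $\Gamma$ with the $(r-1)$-dimensional linear subspace $\PP(S)$, so $\eta^{r-1}[\Gamma]$ is the class of a $K$-point. Hence $\eta^{r-1}[Y]\equiv\eta^{n-1}\zeta^{n-1}\pmod{\xi}$, and so $\xi^d\eta^{r-1}[Y]=\xi^d\eta^{n-1}\zeta^{n-1}$.

\smallskip
(ii) The generic point of $Y$ has coordinates $(x,y,z)=(t,v,Av)$, where $v\in S\otimes_K F(Y)$ represents the generic point of $\PP(S)$. Since $q|_S\neq 0$, we have $q(v)\neq 0$, and so $q(Av)=p(t)q(v)\neq 0$. Choose indices $j,l$ with $v_j\neq 0$ and $(Av)_l\neq 0$, and put $g=(Av)_l/v_j\in F(Y)^\times$. Then
$$\frac{p(x)}{x_0^2}\cdot\frac{q(y)}{y_j^2}\cdot\frac{z_l^2}{q(z)}=g^2\qquad\text{in } F(Y)^\times.$$
The Weil divisor $D=\divi(x_0)+\divi(y_j)-\divi(z_l)+\divi(g)$ on $Y$ therefore satisfies
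$$2D=\divi\big(p(x)\big)+\divi\big(q(y)\big)-\divi\big(q(z)\big).$$
This is an equality in the free abelian group of Weil divisors, so one of $p(x)$, $q(y)$, $q(z)$ vanishes on each component of $D$. By Lemma \ref{lemeven}, the class of $D$ in $\Ch(X)$ is zero. By the definition of $D$, this class is $(\xi+\eta+\zeta)[Y]$.
\end{proof}
\end{proposition}

What remains is a calculation in $R$.

\begin{proof}[Proof of Theorem \ref{thmmain}]
Let $i=\iso{q_{F(p)}}$, so that $k=n-2i$. If $i=0$, take $a=0$ and $\epsilon=n$. Assume that $i\geq 1$. By Lemma \ref{lemcomposition} and Proposition \ref{propgraph},
\begin{equation}\label{eqnonzero}
\xi^d\eta^{2i-1}\neq 0\quad\text{in } R.
\end{equation}
Put $m=2^s$, so that $m\leq d$. Choose an odd multiple $N\geq m$ of $m$ with $N-m\leq n\leq N+m$, and put $c=\max(0,n-N)$.

In $R$, we have $\zeta=\xi+\eta$. Since $m$ is a power of $2$ and $N/m$ is odd,
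$$\zeta^N=(\eta^m+\xi^m)^{N/m}\equiv\eta^N+\xi^m\eta^{N-m}\pmod{\xi^{2m}}.$$
As $\xi^{d+1}=0$, it follows that $\xi^{d-m}(\eta^N+\zeta^N)=\xi^d\eta^{N-m}$. Multiply this equation by $(\eta\zeta)^c$. The left side becomes zero because $N+c\geq n$, while on the right side we can use $\xi^d\zeta=\xi^d\eta$. We obtain
$$\xi^d\eta^{N-m+2c}=0.$$
Comparison with \eqref{eqnonzero} gives $2i\leq N-m+2c=n+|n-N|-m$, that is,
$$k\geq m-|n-N|.$$
The right side is the distance from $n$ to the nearer of $N-m$ and $N+m$, and both of these are non-negative multiples of $2^{s+1}$.
\end{proof}

\begin{remarks}
(1) The smallest example shows the role of the divisor $D$. Take $F=\mathbb{R}$ and $p=q=\langle 1,1\rangle$, and let $A$ be multiplication by $1+t_1\sqrt{-1}$. Then $Y$ is the hypersurface
$$z_1(x_0y_2+x_1y_1)=z_2(x_0y_1-x_1y_2)$$
in $(\PP^1)^3$, and $[D]=(\xi+\eta-\zeta)(\xi+\eta+\zeta)=2\xi\eta$. This is the class of the fibre of $Y$ over the point of degree $2$ at which complex multiplication $\PP^1\times\PP^1\dashrightarrow\PP^1$ is undefined.

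(2) For $k=0$, condition \eqref{eqnonzero} is exactly Hopf's. Indeed, every non-zero ideal of $\mathbb{F}_2[\xi,\eta]/(\xi^{d+1},\eta^n)$ contains $\xi^d\eta^{n-1}$. So \eqref{eqnonzero} says that $(\xi+\eta)^n$ vanishes in this ring, i.e., that $\binom{n}{l}$ is even for $0<l<\dim p$.

(3) Scully also formulated a refinement of Conjecture \ref{conjmain} which constrains the individual higher Witt indices of $q$ (\cite[Conj.~5.1]{Scully1}). That refinement is not addressed here.
\end{remarks}

\end{document}
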